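\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\thesection{\arabic{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\env}{\mathfrak{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ofix}{\mathcal{O}_{\rm fix}}
\newcommand{\Oad}{\mathcal{O}_{\rm ad}}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}
\title{An Adaptive Auxiliary Receiver Outer Bound for the Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An outer bound for the two-receiver discrete memoryless broadcast channel is derived
from auxiliary receivers that choose their channel according to what they have already
observed. It is contained in the Nair--El Gamal bound, and is strictly tighter than its
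counterpart with any number of fixed auxiliary receivers. It yields new boundary points
of the capacity region for binary channels. For the \emph{binary skew-symmetric}
channel, it determines the largest total private rate at every common rate from
$0.1405$ up to the maximum, $0.3112\ldots$, and shows that the sum capacity is less
than $0.36882$.
\end{abstract}

\section{Introduction}

Let $p(y,z|x)$ be a discrete memoryless broadcast channel with finite alphabets. A code
of length $n$ maps independent uniform messages $M_0,M_1,M_2$, of rates $R_0,R_1,R_2$,
to a codeword $X^n$. One receiver estimates $(M_0,M_1)$ from $Y^n$ and the other
estimates $(M_0,M_2)$ from $Z^n$. The capacity region consists of the rate triples at
which the error probability can be made to vanish, together with their limits. We write
$C(\lambda)$ for the maximum of $\lambda_0R_0+\lambda_1R_1+\lambda_2R_2$ over this
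region. Common rate can be turned into private rate, so only nonnegative weights with
$\lambda_0\ge\max\{\lambda_1,\lambda_2\}$ need be considered. Logarithms are to base two.

The outer bound of Nair and El Gamal \cite{neg} was refined by Liang, Kramer and Shamai
\cite{lks}, and Nair \cite{nair11} reduced the refinement to what is now called the UVW
bound. Geng, Gohari, Nair and Yu \cite{ggny} showed that it is loose for some product
channels. The best general bounds, due to Gohari and Nair \cite{gn} and to Gohari, Liu
and Nair \cite{gln}, compare $Y$ and $Z$ with one or two \emph{auxiliary receivers},
which are further memoryless outputs of the channel; see \cite{sum} for a recent
application. Marton's inner bound \cite{marton} attains $C(\lambda)$ when
$\lambda_0\ge\lambda_1+\lambda_2$ \cite{gea}, but is now known not to be optimal in
general \cite{hll}. Its optimality for binary inputs is open. The usual test case is the
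binary skew-symmetric channel (BSSC). Its Marton sum rate is $0.36164\ldots$ and its UVW
sum rate is $0.37255\ldots$ \cite{gjnw}, which corrects the value given in \cite{neg}.
Auxiliary receivers lower the upper bound to about $0.3693$ \cite{gln}.\footnote{This
figure is quoted from memory, and no proof below depends on it. To four places it is also
what Theorem~\ref{th:weighted} gives numerically for a single binary symmetric channel
with crossover probability $0.19$.}

In this paper an auxiliary receiver is told the common message and selects its channel
anew at each time, as a function of its posterior on the next input. The comparison of
receivers is that of \cite{gn}; the adaptation is new. Section~\ref{se:bound} proves the
resulting bound. Section~\ref{se:weighted} puts it in a form suited to evaluation, shows
that it is tight on a new range of weights for a class of binary input channels, and
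relates it to earlier bounds. Section~\ref{se:bssc} finds part of the boundary of the
capacity region of the BSSC, and shows that fixed receivers cannot do so.

\section{Outer Bound}\label{se:bound}

Extend the channel in any way to $p(y,z,g_1,\dots,g_m|x)$, with finite alphabets. A
\emph{fixed receiver} is a subset of the outputs $Y,Z,G_1,\dots,G_m$. The empty subset is
written $0$. An \emph{adaptive receiver} $J$ is a map $\pi_J$ from distributions on
$\mathcal X$ to channels from $\mathcal X$ to a given finite alphabet. Choose finitely
many adaptive receivers. In what follows, $J$ ranges over all receivers and $K$ over the
fixed ones, and the same letters denote their outputs. Fixed receivers are ordered by
inclusion. The only relations involving an adaptive $J$ are $0\subseteq J\subseteq J$.

Consider a random input $X$ and, for each pair $(J,K)$, finite random variables
$U_{JK},V_{JK},W_{JK}$. Let $D$ stand for any of the letters $U,V,W$, and write
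$D_J=D_{J0}$. We call this family \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $W_{JK}$ is a function of $U_{JK}$ and also of $V_{JK}$. If $J\subseteq J'$
and $K\subseteq K'$, then $D_{JK}$ is a function of $D_{J'K'}$.
\item[(A2)] Given $X$ and the whole family, the fixed outputs are drawn from $X$ through
the extended channel. The output of an adaptive $J$ is drawn from $X$ through
$\pi_J(p_{W_J})$.
\end{itemize}
Here and below, $p_S$ denotes the posterior distribution of $X$ given a random variable
$S$. Put
\[ f_D(J)=I(X;J|D_J). \]

\begin{theorem}\label{th:main}
Let $(R_0,R_1,R_2)$ lie in the capacity region. For every choice of receivers and every
$\delta>0$, there is an admissible family such that, for all $D,J,K$,
\begin{align}
f_D(J)-I(X;J|D_{JK})&=f_D(K)-I(X;K|D_{JK}),\label{eq:id}\\
f_W(J)&\le f_U(J)+f_V(J),\label{eq:ind}\\
f_V(J)\le R_1+\delta,&\qquad f_U(J)\le R_2+\delta,\label{eq:cap}
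\end{align}
and
\begin{equation}\label{eq:fano}
\begin{aligned}
R_0&\le I(X;K)-f_W(K)+\delta&&\text{if $K$ contains $Y$ or $Z$},\\
R_1&\le f_W(K)-f_U(K)+\delta&&\text{if $K$ contains $Y$},\\
R_2&\le f_W(K)-f_V(K)+\delta&&\text{if $K$ contains $Z$}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Since $\delta$ is arbitrary, we may assume that the triple is achievable. Take a long
code with small error probability and send $X^n$ through the extended channel. For each
adaptive $J$, generate $J_1,\dots,J_n$ in this order. The symbol $J_i$ is obtained by
passing $X_i$, with fresh randomness, through the channel
\[ \pi_J\big(\mathrm P(X_i=\cdot\,|M_0,J^{i-1})\big). \]
Let $M_W=M_0$, $M_U=(M_0,M_1)$ and $M_V=(M_0,M_2)$. Let $Q$ be uniform on
$\{1,\dots,n\}$ and independent of everything else. Set $X=X_Q$, $J=J_Q$ and
\[ D_{JK}=(Q,M_D,J^{Q-1},K_{Q+1}^n). \]
Condition (A1) is immediate. The randomness used to produce the outputs at time $i$ is
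independent of the messages, of all earlier outputs and of all later \emph{fixed}
outputs. This gives (A2).

For each $D$, telescoping gives
\begin{align*}
n\big(H(J|D_J)-H(K|D_K)\big)&=H(J^n|M_D)-H(K^n|M_D)\\
&=\sum_{i=1}^n\big(H(J^i,K_{i+1}^n|M_D)-H(J^{i-1},K_i^n|M_D)\big)\\
&=n\big(H(J|D_{JK})-H(K|D_{JK})\big).
\end{align*}
This is the Csisz\'ar--K\"orner identity \cite{ck}, which holds for any joint
distribution. Both $D_J$ and $D_{JK}$ determine $W_J$, and hence the channel that $J$
uses. By (A2), therefore,
\[ H(J|X,D_J)=H(J|X,D_{JK}),\qquad H(K|X,D_K)=H(K|X,D_{JK}). \]
Subtracting these proves \eqref{eq:id}.

For the same reason $H(J^n|M_0,M_1,M_2)=nH(J|X,D_J)$, so
\begin{equation}\label{eq:meaning}
nf_D(J)=I(M_0,M_1,M_2;J^n|M_D).
\end{equation}
Since the messages are independent,
\[
n\big(f_W(J)-f_U(J)\big)=I(M_1;J^n|M_0)\le I(M_1;J^n|M_0,M_2)=nf_V(J)\le H(M_1).
\]
This and its counterpart for $M_2$ prove \eqref{eq:ind} and \eqref{eq:cap}. Finally,
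\[ I(M_0;K^n)\le nH(K)-nH(K|W_K)=n\big(I(X;K)-f_W(K)\big), \]
so \eqref{eq:fano} follows from \eqref{eq:meaning} and Fano's inequality.
\end{proof}

\begin{remark}\label{re:sign}
For any admissible family, the left side of \eqref{eq:id} equals $I(D_{JK};J|D_J)$. Both
sides are therefore nonnegative. In the same way, $f_W\ge f_U$ and $f_W\ge f_V$.
\end{remark}

Let $\Oad$ be the set of triples that satisfy the conclusion of Theorem~\ref{th:main}.
Let $\Ofix\supseteq\Oad$ be the set obtained when all extensions of the channel are
allowed, but no adaptive receivers. When bounding rates below, we omit terms that vanish
with $\delta$.

\section{Outer Bound on Weighted Sum Rates}\label{se:weighted}

For a channel $J$, let $\phi_J(p)$ be the value of $I(X;J)$ when $X\sim p$. Let
$\env[F]$ be the upper concave envelope of $F$. As in \cite{nair13}, we use that
$\env[F](p)$ is the largest value of $\E F(p_S)$ over all $S$, when $X\sim p$. Given
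$\lambda$, choose $a,b\ge0$ with $a+b=\lambda_0$, and put
\[
a'=\lambda_1-a,\quad b'=\lambda_2-b,\quad \gamma=\min\{\lambda_1,\lambda_2\},\quad
\epsilon=\lambda_0-\max\{\lambda_1,\lambda_2\}.
\]
Then $a'+b'+\epsilon=\gamma$. Define
\begin{equation}\label{eq:psi}
\Psi_J=\env\big[a'(\phi_Y-\phi_J)+\env[\gamma\phi_J-\lambda_1\phi_Y]\big]
+\env\big[b'(\phi_Z-\phi_J)+\env[\gamma\phi_J-\lambda_2\phi_Z]\big]-\epsilon\phi_J .
\end{equation}

\begin{theorem}\label{th:weighted}
For every finite set $\mathcal J$ of channels, every triple in $\Oad$ satisfies
\[
\lambda_0R_0+\lambda_1R_1+\lambda_2R_2\le
\sup_p\Big(a\phi_Y+b\phi_Z+\env\big[\min_{J\in\mathcal J}\Psi_J\big]\Big)(p).
\]
\end{theorem}

\begin{proof}
Use one adaptive receiver $J$, for which $\pi_J(p)$ is a member of $\mathcal J$ with the
smallest value of \eqref{eq:psi} at $p$. Add the inequalities \eqref{eq:fano} for $K=Y$
and $K=Z$ with weights $a,b,\lambda_1,\lambda_2$, and add \eqref{eq:ind} with weight
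$\gamma$. The weighted sum rate is then at most $aI(X;Y)+bI(X;Z)$ plus
\begin{align*}
&a'\big(f_W(Y)-f_W(J)\big)+\gamma f_U(J)-\lambda_1f_U(Y)\\
&\quad+b'\big(f_W(Z)-f_W(J)\big)+\gamma f_V(J)-\lambda_2f_V(Z)-\epsilon f_W(J).
\end{align*}
By \eqref{eq:id}, Remark~\ref{re:sign} and $\gamma\le\lambda_1$, the first line is at most
\[
a'\big(I(X;Y|W_{JY})-I(X;J|W_{JY})\big)+\gamma I(X;J|U_{JY})-\lambda_1I(X;Y|U_{JY}).
\]
Here $U_{JY}$ determines $W_{JY}$, which determines $W_J$. Condition on a value of $W_J$
with posterior $p$. Then $J$ is the ordinary channel $\pi_J(p)$, and the last display is
at most the first envelope in \eqref{eq:psi} at $p$. The second line is bounded in the
same way. The two lines together are thus at most
$\E\min_{J\in\mathcal J}\Psi_J(p_{W_J})$, which proves the theorem.
\end{proof}

A fixed receiver taken from $\mathcal J$ would give $\min_J\env[\Psi_J]$ at best.
Adaptation moves the minimum inside the envelope. Each envelope is attained on
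$|\mathcal X|$ points, so for a given $\mathcal J$ the bound is a finite-dimensional
optimization.

\subsection{Tightness for a class of binary input channels}

Let $X$ be binary, identify $p$ with $\mathrm P(X=1)$, and put $g=\phi_Z-\phi_Y$. We call
the channel \emph{crossing} if neither $\phi_Y$ nor $\phi_Z$ is identically zero, and the
ratio $\phi_Y''/\phi_Z''$ is nondecreasing and equals $1$ at some $p_0\in(0,1)$. Then $g$
is concave on $[0,p_0]$ and convex on $[p_0,1]$.

Write $(q_0,q_1)$ for the binary output channel with $\mathrm P(1|X=x)=q_x$. For
$q_0<q_1$ it has
\begin{equation}\label{eq:second}
-\phi''(p)\ln2=\frac1{(p+s)(1+t-p)},\qquad
s=\frac{q_0}{q_1-q_0},\quad t=\frac{1-q_1}{q_1-q_0}.
\end{equation}
Suppose that $Y$ and $Z$ are binary and neither is less noisy than the other. Then $g$ is
neither concave nor convex, so $s_Y-s_Z$ and $t_Y-t_Z$ have opposite signs. The ratio
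$\phi_Y''/\phi_Z''$ is then monotone and passes through $1$. Hence, up to naming the
receivers, \emph{every binary input, binary output broadcast channel is less noisy or
crossing}. In the first case the capacity region is known \cite{elg}.

In Marton's bound, let one of $U,V$ equal $X$ and the other be constant, the choice
depending on $W$. This is randomized time-sharing \cite{hp,neg}. It achieves
$R_0=\min\{I(W;Y),I(W;Z)\}$, $R_1=I(U;Y|W)$ and $R_2=I(V;Z|W)$, so
\[
C(\lambda)\ge M(\lambda):=\sup_{p(w,x)}\Big\{\lambda_0\min\{I(W;Y),I(W;Z)\}
+\E\max\{\lambda_1\phi_Y,\lambda_2\phi_Z\}(p_W)\Big\}.
\]

\begin{theorem}\label{th:binary}
For a crossing channel, let $c_\pm=\env[\pm g](p_0)$ and
\[
\kappa=\max\Big\{\frac{c_++c_-}{\phi_Z(p_0)+c_-},\ \frac{c_++c_-}{\phi_Y(p_0)+c_+}\Big\}.
\]
Then $\kappa<1$, and $C(\lambda)=M(\lambda)$ whenever
$\lambda_0\ge\max\{\lambda_1,\lambda_2\}+\kappa\min\{\lambda_1,\lambda_2\}$.
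\end{theorem}

The range covered by \cite{gea} corresponds to $\kappa=1$. Our proof uses an adaptive
receiver that imitates $Z$ when its posterior is below $p_0$, and $Y$ otherwise. We need
the following elementary fact, and a lemma.
\begin{itemize}
\item[(S)] If a continuous $F$ is concave on $[0,\iota]$ and convex on $[\iota,1]$, there
is a $t\le\iota$ such that $\env[F]$ equals $F$ on $[0,t]$ and is affine on $[t,1]$.
\end{itemize}
Put $P_Z=b'\phi_Z-a\phi_Y$ and $P_Y=a'\phi_Y-b\phi_Z$.

\begin{lemma}\label{le:end}
Consider a crossing channel, and let $a',b'\ge0$ and $p_1\le p_0$. Let $\Lambda\ge P_Z$
be concave. If $\Psi_Z(p_1)\le\Lambda(p_1)$, then $\Psi_Z\le\Lambda$ on $[0,p_1]$.
\end{lemma}

\begin{proof}
For $J=Z$ the second envelope in \eqref{eq:psi} is zero. Thus
$\Psi_Z=\env[F]-\epsilon\phi_Z$, where
\[ F=\env[k]-a'g,\qquad k=\gamma\phi_Z-\lambda_1\phi_Y . \]
We must show that $\env[F]$ lies below the concave function
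$\Gamma=\Lambda+\epsilon\phi_Z$ on $[0,p_1]$.

Since $\phi_Y''/\phi_Z''$ is nondecreasing, (S) applies to $k$ and provides a point $t$.
On $[0,t]$ we have $F=P_Z+\epsilon\phi_Z\le\Gamma$. If $t<p_1$, then $F$ is convex on
$[t,p_1]$ and at most $\Gamma$ at both ends. Hence $F\le\Gamma$ on $[0,p_1]$.

Now take a chord of $F$ over $[x,y]$ with $x\le p_1$. It is at most $\Gamma$ at $x$. If
$y\le p_1$, it is also at most $\Gamma$ at $y$. If $y>p_1$, its value at $p_1$ is at most
$\env[F](p_1)\le\Gamma(p_1)$. In both cases concavity keeps it below $\Gamma$ on
$[x,\min\{y,p_1\}]$. Since $\env[F]$ is the supremum of the chords, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:binary}]
For some $S$ we have $c_+=I(X;Z|S)-I(X;Y|S)$, with $X\sim p_0$. By strict concavity,
$I(X;Z|S)<\phi_Z(p_0)$ unless $S$ is independent of $X$, and in that case $I(X;Y|S)>0$.
So $c_+<\phi_Z(p_0)$. Likewise $c_-<\phi_Y(p_0)$, and therefore $\kappa<1$.

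In the definition of $M(\lambda)$, write the first term as the minimum of
$aI(W;Y)+bI(W;Z)$ over $a\in[0,\lambda_0]$. The objective is affine in $a$ and concave in
the law of $p_W$. By the minimax theorem there is a choice of $a,b$ for which
\[
M(\lambda)=\sup_p\,(a\phi_Y+b\phi_Z+\Lambda)(p),\qquad \Lambda=\env[\max\{P_Y,P_Z\}].
\]
Note that $\Lambda\ge0$, because $P_Y$ and $P_Z$ vanish at $0$ and $1$.

Suppose first that $b'\le0$. By \eqref{eq:fano} and \eqref{eq:ind}, $R_1\le f_V(Y)$. So
the weighted sum rate exceeds $aI(X;Y)+bI(X;Z)$ by at most
\[
-af_W(Y)+b'f_W(Z)+\lambda_1f_V(Y)-\lambda_2f_V(Z)
\le a'f_V(Y)-bf_V(Z)\le\E P_Y(p_{V_{YZ}}).
\]
The first step uses $f_W\ge f_V$. The second uses \eqref{eq:id}, Remark~\ref{re:sign} and
$a'\le b$. Hence $C(\lambda)\le M(\lambda)$. The case $a'\le0$ is symmetric.

Now suppose that $a',b'>0$, so that $a'\le\gamma-\epsilon$. Since $k\le\gamma g$ and
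$\epsilon\ge\kappa\gamma$,
\[
\Psi_Z(p_0)\le\gamma c_++(\gamma-\epsilon)c_--\epsilon\phi_Z(p_0)\le0\le\Lambda(p_0).
\]
Lemma~\ref{le:end} gives $\Psi_Z\le\Lambda$ on $[0,p_0]$. Exchanging the receivers and
the input symbols gives $\Psi_Y\le\Lambda$ on $[p_0,1]$. Theorem~\ref{th:weighted} with
$\mathcal J=\{Y,Z\}$ completes the proof.
\end{proof}

\subsection{Comparison to earlier outer bounds}

Let $(U,V,W)$ be the triple of the pair $(Y,Z)$, and let $s_D\ge0$ be the common value of
the two sides of \eqref{eq:id}. Then \eqref{eq:fano} and \eqref{eq:ind} give
\[
R_0\le\min\{I(W;Y),I(W;Z)\}-s_W,\quad R_1\le I(U;Y|W)+s_W-s_U,\quad
R_2\le I(X;Z|U)+s_U .
\]
The partial sums of these inequalities, and of their counterparts for $V$, are the UVW
bound. That bound lies inside \cite[Theorem 2.1]{neg}. Indeed, the construction in
\cite[Lemma 3.2]{neg}, applied for each value of $W$, makes $X$ a function of $(U,V,W)$.
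Adding independent uniform keys to $U$ and $V$ modulo their alphabet sizes, and appending
the keys to $W$, then makes $U$ and $V$ independent.

We claim no novelty for $\Ofix$. It collects, for any number of receivers, the relations
from which the auxiliary receiver bounds are derived. Theorem~7 of \cite{gn} uses the
three pairs formed from $Y,G_1,Z$. Theorem~8 of \cite{gn}, restated in \cite{sum}, uses
the triples $(U,V,W)$ and $(U^\dagger,V^\dagger,W^\dagger)$ of the pairs
$(YG_1,G_1G_2)$ and $(G_1G_2,ZG_2)$. For example, (A1) and \eqref{eq:id} give
\[ f_U(YG_1)-f_U(G_1)\ge I(X;Y|G_1,U),\qquad f_U(G_1)\ge I(X;G_1|U^\dagger), \]
and \eqref{eq:fano} then gives its constraint
$R_0+R_1\le I(U^\dagger;G_1)+I(U;Y|G_1)$. Its other constraints follow from inequalities
of this kind and \eqref{eq:id}--\eqref{eq:cap}. The bound of \cite{gln} also uses two
fixed receivers. We have not rederived its constraints one by one, and we state the
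separation in the next section for $\Ofix$.

\section{Binary Skew-Symmetric Channel}\label{se:bssc}

The BSSC has $Y=(\frac12,1)$ and $Z=(0,\frac12)$. With $h$ the binary entropy function,
\[
\phi_Z(p)=h(p/2)-p=\phi_Y(1-p),\qquad \phi_*:=\phi_Z(\tfrac12)=0.311278\ldots
\]
The channel is crossing, with $p_0=\frac12$ and $c_\pm=\frac58g(\frac15)=0.061278\ldots$
Thus $\kappa<\frac13$ in Theorem~\ref{th:binary}. For equal private weights, a larger set
$\mathcal J$ does much better.

From now on $\lambda_1=\lambda_2=1$ and $a=b=\lambda_0/2\in[\frac12,1]$. Put
\[ P_a=(1-a)\phi_Z-a\phi_Y,\qquad m(a)=\max_pP_a(p). \]
For $a<1$, the function $P_a$ is strictly concave and then convex, has infinite slope at
$0$, and is nonpositive on $[\frac12,1]$. So it has a unique maximizer
$\alpha(a)\in(0,\frac12)$. A uniform binary $W$ with posteriors $\alpha$ and $1-\alpha$
achieves
\begin{equation}\label{eq:rts}
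R_0=\phi_*-\tfrac12\big(\phi_Y(\alpha)+\phi_Z(\alpha)\big),\qquad
R_1=R_2=\tfrac12\phi_Z(\alpha),
\end{equation}
with weighted sum $\lambda_0\phi_*+P_a(\alpha)$.

\begin{claim}\label{cl:exact}
For $1.055\le\lambda_0\le2$, the maximum of $\lambda_0R_0+R_1+R_2$ equals
$\lambda_0\phi_*+m(\lambda_0/2)$, both over the capacity region and over $\Oad$.
\end{claim}

For $J=(q_0,q_1)$, let $J^*=(1-q_1,1-q_0)$, so that $\phi_{J^*}(p)=\phi_J(1-p)$. With
$d=\phi_J-\phi_Y$, put $e_J^a=\env\big[\env[d]-(1-a)d\big]$. Then \eqref{eq:psi} reads
\begin{equation}\label{eq:psisym}
\Psi_J(p)=e^a_J(p)+e^a_{J^*}(1-p)-(2a-1)\phi_J(p).
\end{equation}
We use $Z$, $A=(0.05,0.62)$, $B=(0.14,0.755)$ and their images $Z^*=Y$, $A^*$, $B^*$.

Let $\tau_x$ be the tangent line to $d$ at $x$, and let $q=q_0+(q_1-q_0)x$. In terms of
the binary relative entropy $\Delta$,
\[
\tau_x(0)=\Delta(q_0\|q)+\tfrac12\log(1-x^2),\qquad
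\tau_x(1)=\Delta(q_1\|q)+\log\tfrac{1+x}2 .
\]
The following table evaluates these formulas at three points for each channel, with error
below $10^{-5}$. The entry $0$ is exact.
\begin{center}\small
\begin{tabular}{c|lrr|lrr|lrr}
$J$&$x_1$&$\tau_{x_1}(0)$&$\tau_{x_1}(1)$&$x_2$&$\tau_{x_2}(0)$&$\tau_{x_2}(1)$
&$x_3$&$\tau_{x_3}(0)$&$\tau_{x_3}(1)$\\\hline
$Z$  &.14  &.09042&.15963&.2   &.12256&$0$      &.67 &.15877&$-.17698$\\
$A$  &.141 &.03753&.13121&.214 &.06542&$-.00021$&.709&.09637&$-.14694$\\
$A^*$&.038 &.00037&.05461&.176 &.00674&$-.00026$&.812&.01410&$-.06099$\\
$B$  &.1333&.01826&.10548&.2227&.04074&$-.00011$&.746&.06593&$-.11779$\\
$B^*$&.1112&.00743&.08344&.2183&.02360&$-.00012$&.776&.04217&$-.09315$
\end{tabular}
\end{center}
Let $a_0=0.5275$ and $c_J=\tau_{x_2}(0)$. Define affine functions $\ell_J$ by
\begin{center}\small
\begin{tabular}{c|ccccc}
$J$&$Z$&$A$&$A^*$&$B$&$B^*$\\\hline
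$\ell_J(0)$&.04772&.01991&.00022&.00966&.00394\\
$\ell_J(1)$&.08423&.06945&.02884&.05568&.04404
\end{tabular}
\end{center}
Comparing values at $p=0$ and $p=1$ shows that, on $[0,1]$,
\begin{equation}\label{eq:lines}
\ell_J(p)\ge a_0\tau_{x_1}(p),\qquad \ell_J(p)\ge c_J(1-p)-(1-a_0)\tau_{x_3}(p).
\end{equation}
For $J=Y$ we have $d=0$, and we set $\ell_Y=c_Y=0$.

\begin{lemma}\label{le:cert}
For these six channels and $a\ge a_0$, we have $e_J^a\le\ell_J+(a-a_0)c_J$.
\end{lemma}

\begin{proof}
The case $J=Y$ is trivial. Otherwise, $d''(x)$ has the sign of
$q(1-q)-(q_1-q_0)^2(1-x^2)$, which is affine and increasing in $x$. To three places, its
zero $\iota$ is $0.500$, $0.541$, $0.653$, $0.582$ and $0.616$ in the five rows. So $d$ is
strictly concave on $[0,\iota]$, which contains $x_1$ and $x_2$, and convex on
$[\iota,1]$, which contains $x_3$.

Let $t$ be the point given by (S). If $t>x_2$, then $\tau_{x_2}$ is tangent to $\env[d]$
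at a point of strict concavity. This forces $\tau_{x_2}(1)>0$, contrary to the table. So
$t\le x_2$, and $d(t)\le\tau_{x_2}(t)\le c_J(1-t)$. The concave function $\env[d]$ lies
below the line that it follows on $[t,1]$. Hence
\[ \env[d](p)\le c_J(1-p)\le c_J\qquad\text{for all }p. \]

Now let $F=\env[d]-(1-a_0)d$. On $[0,t]$ we have $F=a_0d\le a_0\tau_{x_1}$. On
$[\iota,1]$ we have $F\le c_J(1-p)-(1-a_0)\tau_{x_3}$. By \eqref{eq:lines}, $F\le\ell_J$
on both intervals. On $[t,\iota]$ the function $F$ is convex, so $F\le\ell_J$ there too.
Replacing $a_0$ by $a$ adds $(a-a_0)d\le(a-a_0)c_J$ to $F$. The resulting bound is
affine, so it also holds for the envelope.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:exact}]
The value is achievable by \eqref{eq:rts}. For the converse, note that
$a(\phi_Y+\phi_Z)\le\lambda_0\phi_*$. By Theorem~\ref{th:weighted} and symmetry, it is
enough to show that $\min\{\Psi_Z,\Psi_A,\Psi_B\}\le m(a)$ on $[0,\frac12]$.

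For each of $Z,A,B$ we have $c_J+c_{J^*}<0.123$. By \eqref{eq:psisym} and
Lemma~\ref{le:cert},
\begin{equation}\label{eq:convex}
\Psi_J(p)\le N_J(p)+(a-a_0)\big(0.123-2\phi_J(p)\big),
\end{equation}
where $N_J(p)=\ell_J(p)+\ell_{J^*}(1-p)-0.055\,\phi_J(p)$. Direct evaluation gives
\begin{center}\small
\begin{tabular}{c|ccccc}
$(J,p)$&$(Z,.22)$&$(A,.22)$&$(A,.37)$&$(B,.37)$&$(B,.5)$\\\hline
$\phi_J(p)\ge$&.2799&.2357&.2931&.2834&.2982\\
$N_J(p)\le$&.04036&.04039&.04038&.04031&.04026
\end{tabular}
\end{center}
At these five points the right side of \eqref{eq:convex} is at most
$0.04039-0.348(a-a_0)$. On the other hand, $\phi_Z(0.134)=0.220627$ and
$\phi_Y(0.134)=0.121008$ to six places, so
\[ m(a)\ge P_a(0.134)\ge0.04041-0.342(a-a_0). \]
The right side of \eqref{eq:convex} is convex in $p$. Therefore $\Psi_A\le m(a)$ on
$[0.22,0.37]$ and $\Psi_B\le m(a)$ on $[0.37,0.5]$. Lemma~\ref{le:end}, with $p_1=0.22$
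and $\Lambda\equiv m(a)$, gives $\Psi_Z\le m(a)$ on $[0,0.22]$.
\end{proof}

\begin{corollary}
The following hold for the BSSC.
\begin{itemize}
\item[(i)] For $0.1405\le R_0\le\phi_*$, the largest $R_1+R_2$ in the capacity region is
$\phi_Z(\alpha)$, where $\alpha\in[0,0.134]$ is determined by $R_0$ through
\eqref{eq:rts}.
\item[(ii)] The sum capacity is less than $0.36882$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $0<P_{a_0}'(0.134)<0.0003$ and $P_{a_0}'(0.135)<0$. So
$0.134<\alpha(a_0)<0.135$, and the tangent at $0.134$ gives $m(a_0)<0.040416$. The sum
capacity is at most $C(1.055,1,1)=1.055\phi_*+m(a_0)<0.36882$, which is (ii).

The maximizer $\alpha(a)$ is unique, hence continuous in $a$, and it tends to $0$ as
$a\to1$. So every $\alpha\in[0,0.134]$ maximizes $P_a$ for some $a\in[a_0,1]$. By
Claim~\ref{cl:exact}, the point \eqref{eq:rts} then maximizes $2aR_0+R_1+R_2$. As
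$\alpha$ runs over this interval, $R_0$ decreases from $\phi_*$ to $0.14046\ldots$ This
proves (i).
\end{proof}

We now show that adaptation is needed for these boundary points.

\begin{claim}\label{cl:strict}
For $1\le\lambda_0<2$, the region $\Ofix$ of the BSSC contains a triple with
$\lambda_0R_0+R_1+R_2>\lambda_0\phi_*+m(\lambda_0/2)$. In particular,
$\Oad\subsetneq\Ofix$.
\end{claim}

\begin{proof}
\emph{The triple.} Let $\alpha=\alpha(\lambda_0/2)$ and $\beta=\alpha(1-\alpha)$. Let $W$
be uniform with posteriors $\alpha$ and $1-\alpha$. Both lie in $[\beta,1-\beta]$. So $W$
can be refined to a $U$ with posteriors in $\{\beta,1\}$, and to a $V$ with posteriors in
$\{0,1-\beta\}$. Take $U$ and $V$ independent given $(W,X)$, and set
\[ R_0=I(W;Y)=I(W;Z),\qquad R_1=I(U;Y|W),\qquad R_2=I(V;Z|W). \]

Let $\phi$ be a nonnegative combination of functions $\phi_K$, and write
$\phi\at S=\E\phi(p_S)$. With $\chi(p)=\phi(p)/(p(1-p))$, we have
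\[
\phi\at U=\tfrac\beta2\chi(\beta),\qquad \phi\at V=\tfrac\beta2\chi(1-\beta),\qquad
\phi\at W=\tfrac\beta2\big(\chi(\alpha)+\chi(1-\alpha)\big).
\]
The integral formula for a second divided difference gives
\[ \chi(p)=\iint_{u,v\ge0,\ u+v\le1}-\phi''(up+v)\,du\,dv . \]
For any channel, $-\phi_K''$ is a nonnegative combination of reciprocals of affine
functions that are positive on $(0,1)$. It is therefore convex, and so is $\chi$. Since
$\beta<\alpha<\frac12$,
\begin{equation}\label{eq:sub}
\phi\at W\le\phi\at U+\phi\at V .
\end{equation}
By \eqref{eq:second}, $-\phi_Y''\ln2=1/(1-p^2)$, so $\chi_Y$ is strictly increasing. Hence
\[
R_1+R_2=\phi_Z(\alpha)+\beta\big(\chi_Y(\alpha)-\chi_Y(\beta)\big)>\phi_Z(\alpha).
\]
As $R_0$ is the same as in \eqref{eq:rts}, the triple satisfies the stated inequality. It
remains to construct a family satisfying \eqref{eq:id}--\eqref{eq:fano} for an arbitrary
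extension of the channel.

\emph{The family.} Let $T=(U,V,X)$, and consider the four-element lattice $W<U,V<T$. Each
element is a function of those above it. Give $W,U,V,T$ the weights
$r=0,R_1,R_2,R_1+R_2$, and put
\[
\sigma_\phi(S)=r(S)+\phi\at S,\qquad F_D(\phi)=\min_{S\ge D}\sigma_\phi(S)-r(D).
\]
By \eqref{eq:sub} and $\phi\at T=0$, the function $\sigma_\phi$ is submodular.

We use the monotonicity argument of Topkis \cite{topkis}. Suppose that $D\le D'$ and that
$\phi'-\phi$ is concave. Let $S$ attain $F_D(\phi)$ and let $S'$ attain $F_{D'}(\phi')$.
Since $S\wedge S'\ge D$,
\[
\sigma_\phi(S\vee S')\le\sigma_\phi(S')+\sigma_\phi(S)-\sigma_\phi(S\wedge S')
\le\sigma_\phi(S').
\]
Also $(\phi'-\phi)\at{S\vee S'}\le(\phi'-\phi)\at{S'}$ by Jensen's inequality. So
$S\vee S'$ attains $F_{D'}(\phi')$. It follows that there is a largest minimizer
$S_D(\phi)$, and that $S_D(\phi)\le S_{D'}(\phi')$.

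Let $\Theta$ be uniform on $[0,1]$ and independent of $T$. Let $L$ be the list of the
lattice elements $S_D(\Theta\phi_J+(1-\Theta)\phi_K)$ over all $D,J,K$. It takes finitely
many values. Let $D_{JK}$ consist of $L$ and the value of the random variable named by the
corresponding entry. If $J\subseteq J'$, then $\phi_{J'}-\phi_J=I(X;J'|J)$ is concave in
$p$. So (A1) follows from the monotonicity just proved, and we generate the outputs
according to (A2).

\emph{The constraints.} The function $\theta\mapsto F_D(\theta\phi_J+(1-\theta)\phi_K)$ is
a minimum of finitely many affine functions. Except at finitely many points, its slope is
$(\phi_J-\phi_K)\at S$, with $S$ the minimizer. Integrating over $\theta$ gives
\[ I(X;J|D_{JK})-I(X;K|D_{JK})=F_D(\phi_J)-F_D(\phi_K). \]
Taking $K=0$ shows that $f_D(J)=F_D(\phi_J)$, and \eqref{eq:id} follows. Explicitly, with
$\phi=\phi_J$,
\begin{gather*}
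f_U(J)=\min\{\phi\at U,R_2\},\qquad f_V(J)=\min\{\phi\at V,R_1\},\\
f_W(J)=\min\{\phi\at W,\ R_1+\phi\at U,\ R_2+\phi\at V,\ R_1+R_2\}.
\end{gather*}
These formulas and \eqref{eq:sub} give \eqref{eq:ind} and \eqref{eq:cap}.

Finally, let $K$ contain $Y$. Since $W_K$ determines $W$, we have
$I(X;K)-f_W(K)=I(W_K;K)\ge R_0$. Moreover,
\[ R_1\le I(U;K|W)=\phi_K\at W-\phi_K\at U\le\phi_K\at V . \]
So the minimum defining $f_W(K)$ is attained by its second or fourth entry, and
$f_W(K)=R_1+f_U(K)$. The case where $K$ contains $Z$ is symmetric. This proves
\eqref{eq:fano}.
\end{proof}

\section{Conclusion}

Letting an auxiliary receiver adapt to its own past gives an outer bound for every
discrete memoryless broadcast channel (Theorem~\ref{th:main}). For crossing channels, the
bound proves randomized time-sharing optimal on a range of weights with
$\lambda_0<\lambda_1+\lambda_2$. For the BSSC, it determines $C(\lambda_0,1,1)$ for
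$1.055\le\lambda_0<2$, where $\Ofix$ is loose throughout. We have not determined the sum
capacity of the BSSC, which lies between $0.36164$ and $0.36882$. At $\lambda_0=1$ every
$\Psi_J$ is concave, so Theorem~\ref{th:weighted} gains on the sum rate only by passing
through a larger $\lambda_0$. Closing the remaining gap seems to need a further idea.

\end{document}
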